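\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\abe}{\mathfrak{a}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hst}{\mathcal{H}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
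\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\cre}{cr}

\begin{document}

\title[Integral stable cohomology of $\Aut(F_n)$]{On the stable cohomology of $\Aut(F_n)$ with integral bivariant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over any commutative ring, the stable cohomology of $\Aut(F_n)$ with coefficients in mixed tensor powers of the abelianization and its dual. These groups form the PROP obtained from an integral form of the wheeled PROP of Kawazumi and Vespa by extending scalars to the cohomology of the infinite symmetric group. The case of characteristic zero is due to Lindell. More generally, we express the integral stable homology of $\Aut(F_n)$ with coefficients in any polynomial bifunctor as Hochschild homology of the category of free groups. We also compute the corresponding cohomology of $\Out(F_n)$ with mixed tensor coefficients over every field, including those whose characteristic divides $n-1$.
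\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group of rank $n$ and $\kk$ a commutative ring. We study the cohomology of $\Aut(F_n)$ with coefficients in
$$B_{l,q}=\Hom_\kk\big((\kk^n)^{\otimes l},(\kk^n)^{\otimes q}\big),\qquad \kk^n=H_1(F_n;\kk).$$
In a given degree it does not depend on $n$ for $n$ large. We write $\Hst_\kk(q,l)$ for the stable value.

In \cite{KV}, Kawazumi and Vespa organize these groups into a wheeled PROP. For $\kk=\Q$ they introduce a second wheeled PROP $\E$, made of $\Ext$-groups between functors on the category $\gr$ of finitely generated free groups, and present it by one binary generator $\mu$. Their main theorem \cite[Theorem 4]{KV} provides a morphism $\varphi:\E\to\Hst_\Q$ sending $\mu$ to the class $h_1$ of \cite{Kaw}. They conjectured that $\varphi$ is an isomorphism, and this was settled by Lindell's computation of $\Hst_\Q(q,l)$ in \cite{Lin}.

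Over the integers, the known general results concern coefficients of a single variance. Djament and Vespa \cite{DV} proved that $\Hst_\Z(0,l)=0$ for $l>0$. Djament \cite[Th\'eor\`eme 2]{Dja} computed the groups $\Hst_\Z(q,0)$, as a case of a formula valid for all polynomial functors on $\gr$. See also Randal-Williams \cite{RW} and Arone \cite{Aro}.

We treat all $l$, $q$ and $\kk$. A \emph{labelled partition} of type $(q,l)$ is a partition of $\{1,\ldots,q\}$ into non-empty blocks, $l$ of which carry the labels $1,\ldots,l$. Let $\Part(q,l)$ be the set of these. The presentation of $\E$ makes sense over $\Z$ and defines a PROP $\E_\Z$ (Definition \ref{def-E}). Each $P\in\Part(q,l)$ determines a class $h_P$ of degree $q-l$ in the image of $\varphi$, which is a product of Kawazumi's classes $h_p$ and $\overline{h_p}$. Our main result is the following.

\begin{THM}[Theorem \ref{main}]\label{A}
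For every commutative ring $\kk$, the morphism $\varphi$ extends to an isomorphism of PROPs
$$H^*(\Sy_\infty;\kk)\otimes\E_\Z\xrightarrow{\ \simeq\ }\Hst_\kk ,$$
which is compatible with the contractions in each rank $n$. Explicitly, for $n\geq 2i+l+q+3$,
$$H^i(\Aut(F_n);B_{l,q})=\bigoplus_{P\in\Part(q,l)}H^{i-q+l}(\Sy_\infty;\kk)\cdot h_P .$$
\end{THM}

We deduce this from a result on arbitrary polynomial bifunctors $B:\gr^{op}\times\gr\to\Ab$, which need not factor through the abelianization. Djament's approach depends on a comparison between the homology of a category $\Sc$ of split injections of free groups and that of $\gr$ (Theorem \ref{D1} below). In \cite[Section 7]{Dja} he conjectured that the comparison extends to bivariant coefficients. We prove the following extension. Here $\FF$ is the category of factorizations of $\gr$ and $\beta:\FF\to\gr^{op}$ is the target functor (see Section \ref{sec-functors}).

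\begin{THM}[Theorem \ref{comparison}]\label{B}
For every functor $X:\gr\to\Ab$ and every polynomial bifunctor $B$, the inclusion $\Sc\subset\FF$ induces an isomorphism
$$\Tor^{\Sc}_*(\beta^*X,B)\xrightarrow{\ \simeq\ }\Tor^{\FF}_*(\beta^*X,B).$$
In particular $H_*(\Sc;B)\simeq HH_*(\gr;B)$.
\end{THM}

Let $\abe$ be the abelianization functor, and let $\LL^j$ be the derived coinvariants of $\abe^{\otimes j}$ for the action of $\Sy_j$ twisted by the sign.

\begin{THM}[Theorem \ref{hodge}]\label{C}
For every polynomial bifunctor $B$ there is a natural isomorphism
$$\operatorname*{colim}_n H_*(\Aut(F_n);B(F_n,F_n))\simeq\bigoplus_{j\geq0}HH_{*-j}\big(\gr;B\otimes\LL^j\otimes C_*(\Sy_\infty)\big).$$
If $B$ takes values in $\Q$-vector spaces, the right-hand side is $\bigoplus_jHH_{*-j}(\gr;B\otimes\Lambda^j\abe)$.
\end{THM}

A rational formula of this kind was obtained conditionally in \cite[Th\'eor\`eme 7.4]{Dja}. Lindell's theorem confirms it for mixed tensor powers.

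Finally we apply Theorem \ref{A} to outer automorphism groups.

\begin{THM}[Theorem \ref{out}]\label{Dintro}
Let $\kk$ be a field and $d=q-l$. In any fixed range of degrees and for $n$ large,
$$H^*(\Out(F_n);B_{l,q})\simeq H^*(\Sy_\infty;\kk)\otimes\bigoplus_{0\leq i\leq d}V^i,$$
where $V^i$ is placed in degree $d+i$. For $i>0$,
$$V^i=\begin{cases}0&\text{if }n-1\neq0\text{ in }\kk,\\ \bigoplus_{j\geq0}H_{d-i-j}(\Sy_j;\kk_{sgn})&\text{if }n-1=0\text{ in }\kk.\end{cases}$$
The sum $\sum_i(-1)^i\dim V^i$ is the number of elements of $\Part(q,l)$ having no unlabelled block of size one.
\end{THM}

In characteristic zero, the case $l=0$ is in \cite{RW}, and a recursion for the dimensions is in \cite{Lin}. The first instance of the dependence on $n-1$ is Satoh's computation $H_1(\Out(F_n);H^1(F_n;\Z))=\Z/(n-1)$ in \cite{Sat}.

The central step is Proposition \ref{key}. It is a functor homology counterpart of Lindell's theorem that adding a marked point to a graph does not change certain twisted stable cohomology groups, and we exploit it through a filtration similar to his. Its proof modifies a homotopy of the bar complex due to Djament and Vespa \cite{DV}. In the presence of a contravariant variable, the modified homotopy contracts an operator which is no longer the identity. We show that this operator is unipotent by using cross-effects, in the spirit of Scorichenko \cite{Sco}. To see that the $h_P$ form an integral basis, we evaluate them on abelian cycles of the type used rationally by Katada \cite{Kat1,Kat2}. Lindell's results are not used in the proofs.

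\medskip
\textbf{Notation.} We put $\mathbf q=\{1,\ldots,q\}$ and $\Aut_\infty=\operatorname{colim}_n\Aut(F_n)$. Tensor products are over $\Z$, except in Section \ref{sec-out}. Complexes of functors are homologically graded and bounded below, $\Sigma$ is the suspension, and homology with coefficients in a complex means hyperhomology. The bar complex of a group or small category $\D$ with coefficients in $M$ is $C_*(\D;M)$.

\part{Recollections}

\section{Recollections on functor homology}\label{sec-functors}

\subsection{Polynomial functors}
We refer to \cite{HPV} for this material. Let $Y$ be a covariant or contravariant functor from $\gr$ to an abelian category. Its cross-effect $\cre_dY(G_1,\ldots,G_d)$ is the image of the idempotent $\prod_i(1-Y(k_i))$ of $Y(G_1*\cdots*G_d)$, where $k_i$ kills $G_i$ and fixes the other factors. The functor $\cre_d$ is exact. One says that $Y$ has degree $<d$ if $\cre_dY=0$. In this case
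\begin{equation}\label{poly}
\prod_{i=1}^d(1-Y(k_i))=0\quad\text{on }Y(G_0*G_1*\cdots*G_d),
\end{equation}
because the image of this idempotent is the sum of a $d$-th and a $(d+1)$-st cross-effect.

Let $\abe(G)=G/[G,G]$ and $\abe^\vee(G)=\Hom(G,\Z)$. If $Y$ is covariant of degree $\leq d$, then $\cre_dY$ is additive in each variable, so that
$$\cre_dY(G_1,\ldots,G_d)\simeq\cre_dY(\Z,\ldots,\Z)\otimes\abe(G_1)\otimes\cdots\otimes\abe(G_d).$$
For contravariant $Y$ the same holds with $\abe^\vee$.

A \emph{bifunctor} is a functor $B:\gr^{op}\times\gr\to\Ab$. It is \emph{polynomial} if it has bounded degree in each variable. The basic examples are
$$T_{l,q}(K,G)=\abe^\vee(K)^{\otimes q}\otimes\abe(G)^{\otimes l}.$$
Note that $B_{l,q}=\Hom(T_{l,q}(F_n,F_n),\kk)$.

\subsection{The category of factorizations}
The objects of $\FF$ are the morphisms $w:G\to K$ of $\gr$. A morphism from $w$ to $w':G'\to K'$ is a pair $(u:G\to G',\,v:K'\to K)$ with $w=vw'u$. The functor $\beta:\FF\to\gr^{op}$ sends $w$ to $K$. We regard a bifunctor $B$ as the covariant functor on $\FF$ given by
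$$w\mapsto B(K,G),\qquad (u,v)\mapsto B(v,u).$$

The subcategory $\Sc\subset\FF$ is the category $\mathbf S_c(\gr)$ of \cite{Dja}. Its objects are the identity maps. Its morphisms are the pairs $(u,v)$ which become the canonical inclusion and projection under some isomorphism $G'\simeq G*G''$.

The Hochschild homology $HH_*(\gr;-)$ is the left derived functor of the coend. For $X:\gr\to\Ab$, we denote by $B\otimes X$ the bifunctor $(K,G)\mapsto B(K,G)\otimes X(G)$. The next lemma is standard.

\begin{lm}\label{HH}
\begin{enumerate}
\item For $X:\gr\to\Ab$ and $Y:\gr^{op}\to\Ab$, the functor $\beta$ induces an isomorphism $\Tor^\FF_*(\beta^*X,\beta^*Y)\simeq\Tor^\gr_*(Y,X)$.
\item If $X$ is a complex of functors $\gr\to\Ab$ with torsion-free values and $B$ is a bifunctor, then $\beta^*X\otimes^{\mathbf L}_\FF B$ is naturally quasi-isomorphic to the derived coend of $B\otimes X$.
\end{enumerate}
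\end{lm}

\begin{proof}
The functor $\beta^*\Z[\gr(-,K_0)]$ is the projective functor represented by the object $1\to K_0$. So (1) holds for projective $Y$, and hence for all $Y$.

On $\FF$, the projective bifunctor $Q=\Z[\gr(-,K_0)\times\gr(G_0,-)]$ is the direct sum of the projective functors represented by the objects $G_0\to K_0$. For any $B$, the formula $x\otimes b\mapsto B(1,w)b\otimes x$ at the object $w$ defines a map from $\beta^*X\otimes_\FF B$ to the coend of $B\otimes X$. For $B=Q$ it is an isomorphism, both sides being $\Z[\gr(G_0,K_0)]\otimes X(K_0)$. Moreover, a bifunctor of the form $\Z[\gr(-,K_0)]\boxtimes X'$ has no higher Hochschild homology, as one sees by resolving $X'$. Taking a projective resolution of $B$ gives (2).
\end{proof}

\subsection{Induced maps}
Let $M:\D\to\Ab$ and $M':\D'\to\Ab$ be functors on small categories. A functor $\Phi:\D\to\D'$ and a natural map $f:M\to M'\Phi$ induce
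$$(\Phi,f)_*:H_*(\D;M)\to H_*(\D';M').$$
This is additive in $f$ and compatible with composition. A natural transformation $\eta:\Phi\to\Psi$ gives a chain homotopy, whence
\begin{equation}\label{homotopy}
(\Phi,f)_*=(\Psi,M'(\eta)\circ f)_*.
\end{equation}

\section{Recollections on the stable homology of $\Aut(F_n)$}

We collect here the results on which we rely. Let $\G$ be the category of finitely generated free groups in which a morphism $G\to G'$ is an injection $u$ together with a subgroup $G''$ such that $G'=u(G)*G''$. The retraction killing $G''$ defines a functor $\G\to\Sc$, so every bifunctor gives a functor on $\G$. Put
$$H^{st}_*(B)=\operatorname*{colim}_nH_*(\Aut(F_n);B(F_n,F_n)).$$

\begin{thm}\label{stable}
\begin{enumerate}
\item \textup{(\cite[Proposition 4.4]{DV}, \cite[Proposition 2.1]{Dja})} The functors $\Aut(F_n)\to\G\times\Aut_\infty$ given by the two inclusions induce an isomorphism $H_*^{st}(B)\simeq H_*(\G\times\Aut_\infty;B)$, where $\Aut_\infty$ acts trivially on $B$.
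\item \textup{(\cite{Gal})} The inclusion $\Sy_\infty\to\Aut_\infty$ is an isomorphism on integral homology.
\item \textup{(\cite[Theorem G]{RWW})} The map $H_i(\Aut(F_n);T_{l,q}(F_n,F_n))\to H_i^{st}(T_{l,q})$ is an isomorphism for $n\geq2i+l+q+3$.
\end{enumerate}
\end{thm}

We use (2) to identify $H^*(\Sy_\infty;\kk)$ with $H^*(\Aut_\infty;\kk)$.

Choose a resolution $W_j$ of the sign representation by finitely generated free $\Z[\Sy_j]$-modules, and put
$$\LL^j=\abe^{\otimes j}\otimes_{\Sy_j}W_j,\qquad\LL=\bigoplus_{j\geq0}\Sigma^j\LL^j.$$
The next two theorems are due to Djament.

\begin{thm}[{\cite[Proposition 1.1 and Corollaire 2.6]{Dja}}]\label{D2}
For every functor $M:\Sc\to\Ab$, the complex $C_*(\G;M)$ is naturally quasi-isomorphic to $\beta^*\LL\otimes^{\mathbf L}_{\Sc}M$.
\end{thm}

\begin{thm}[{\cite[Th\'eor\`eme 2.3]{Dja}}]\label{D1}
For every $X:\gr\to\Ab$ and every polynomial $Y:\gr^{op}\to\Ab$, the functor $\beta$ induces an isomorphism $\Tor_*^{\Sc}(\beta^*X,\beta^*Y)\simeq\Tor_*^\gr(Y,X)$.
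\end{thm}

We also need Vespa's computation in the category of functors $\gr\to\Ab$.

\begin{thm}[{\cite[Theorem 2.3 and Proposition 2.5]{Ves}}]\label{Vespa}
The graded group $\Ext^*(\abe^{\otimes m},\abe^{\otimes q})$ is concentrated in degree $q-m$, where it is free on the set $\Surj(\mathbf q,\mathbf m)$ of surjections. The group $\Sy_m$ acts on this basis by postcomposition, up to signs.
\end{thm}

\part{Stable homology with coefficients in a polynomial bifunctor}

\section{The twisted bar complex}\label{sec-bar}

In this section we attach to a bifunctor $B$ a complex $LB$ of functors on $\FF$. We then show that, for polynomial $B$, the two have the same homology over $\Sc$ and over $\FF$.

Let $\langle z\rangle$ be an infinite cyclic group and put $\tau B(K,G)=B(K*\langle z\rangle,G)$. For an object $w:G\to K$ of $\FF$ and $g\in G$, let $\rho_g$ be the automorphism of $K*\langle z\rangle$ which fixes $K$ and sends $z$ to $z\,w(g)$. Since $\rho_g\rho_{g'}=\rho_{gg'}$, the formula
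$$b\cdot g=B(\rho_g,1)\,b$$
is a right action of $G$ on $\tau B(K,G)$. For a morphism $(u,v):w\to w'$ we have $(v*1)\rho_{u(g)}=\rho_g(v*1)$, because $vw'u=w$. Hence $\tau B(v,u)$ is equivariant along $u$.

\begin{defn}
The complex $LB$ sends $w$ to the bar complex of $G$ with coefficients in $\tau B(K,G)$. Thus $L_rB(w)=\tau B(K,G)\otimes\Z[G^r]$ and $d=\sum_{i=0}^r(-1)^id_i$, where
$$d_0(b[g_1|\cdots|g_r])=(b\cdot g_1)[g_2|\cdots|g_r],$$
the face $d_i$ multiplies $g_i$ and $g_{i+1}$ for $0<i<r$, and $d_r$ omits $g_r$.
\end{defn}

The inclusion $K\to K*\langle z\rangle$ induces an augmentation $\varepsilon:LB\to B$. The projection killing $z$ induces a section $\sigma:B\to L_0B$ of $\varepsilon$.

Let $\C$ be $\Sc$ or $\FF$, and let $A$ be an object of $\gr$. Let $\C_A$ be the category of pairs $(w,a)$, where $w:G\to K$ is an object of $\C$ and $a:A\to K$ is a homomorphism. A morphism $(w,a)\to(w',a')$ is a morphism $(u,v)$ of $\C$ with $a=va'$. Comparing bar complexes gives, for any $M:\C\to\Ab$,
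\begin{equation}\label{shapiro}
H_*(\C_A;M)=\Tor_*^\C(\beta^*\Z[\gr(A,-)],M).
\end{equation}

\begin{prop}\label{key}
If $B$ has bounded degree in its contravariant variable, then $\varepsilon$ induces an isomorphism $H_*(\C_A;LB)\simeq H_*(\C_A;B)$.
\end{prop}

Fix $j$, and put $Z_r=H_j(\C_A;L_rB)$ and $Z_{-1}=H_j(\C_A;B)$. By the hyperhomology spectral sequence, it is enough to prove the exactness of
\begin{equation}\label{Z}
\cdots\to Z_1\xrightarrow{d}Z_0\xrightarrow{\varepsilon}Z_{-1}\to0.
\end{equation}
We have $Z_r=H_j(\D_r;\tau B)$, where $\D_r$ is the category of tuples $(w,a;g_1,\ldots,g_r)$ with $g_i\in G$, and morphisms are required to satisfy $u(g_i)=g'_i$. In these terms, $d_i$ is induced by the evident functor $\D_r\to\D_{r-1}$. The map on coefficients is $B(\rho_{g_1},1)$ for $i=0$ and the identity for $i>0$.

Let $t$ be a new generator. Put
$$w^+=w*1:G*\langle t\rangle\to K*\langle t\rangle,$$
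and let $a^+$ be the composite of $a$ with the inclusion. Sending $(u,v)$ to $(u*1,v*1)$ makes this an endofunctor of $\C_A$. Write $\iota:G\to G*\langle t\rangle$ for the inclusion. Define three homomorphisms $K*\langle t\rangle*\langle z\rangle\to K*\langle z\rangle$, equal to the identity on $K$, by
$$\kappa:(t,z)\mapsto(z,1),\qquad\nabla:(t,z)\mapsto(z,z),\qquad\pi:(t,z)\mapsto(1,z).$$
Consider the functors $\Phi:\D_r\to\D_r$ and $\Psi:\D_r\to\D_{r+1}$ given by
\begin{align*}
\Phi(w,a;g_1,\ldots,g_r)&=(w^+,a^+;g_1,\ldots,g_r),\\
\Psi(w,a;g_1,\ldots,g_r)&=(w^+,a^+;t,g_1,\ldots,g_r).
\end{align*}
For $r\geq0$ we define
$$U=(\Phi,B(\nabla,\iota))_*:Z_r\to Z_r,\qquad s=(\Psi,B(\kappa,\iota))_*:Z_r\to Z_{r+1}.$$

\begin{lm}\label{unipotent}
The endomorphism $U-1$ is nilpotent, and $U\sigma=\sigma$.
\end{lm}

\begin{proof}
The inclusion $\iota$ and the projection killing $t$ form a natural transformation from the identity of $\D_r$ to $\Phi$. By \eqref{homotopy}, $(\Phi,B(\pi,\iota))_*$ is the identity. The maps $\nabla$ and $\pi$ agree after killing $z$ in the target, so $U\sigma=\sigma$.

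We also obtain $U-1=(\Phi,B(\nabla,\iota)-B(\pi,\iota))_*$. Therefore $(U-1)^m$ is induced by the functor $\Phi^m$, which adds generators $t_1,\ldots,t_m$, and by the map
$$\sum_{J\subset\mathbf m}(-1)^{m-|J|}B(\nabla_J,\iota).$$
Here $\nabla_J$ fixes $K*\langle z\rangle$, sends $t_i$ to $z$ for $i\in J$, and kills the other $t_i$. If $k_i$ is the endomorphism killing only $t_i$, then $\nabla_J=\nabla_{\mathbf m}\prod_{i\notin J}k_i$. So the sum equals
$$\prod_{i=1}^m\big(1-B(k_i,1)\big)\circ B(\nabla_{\mathbf m},\iota).$$
By \eqref{poly} it vanishes when $m$ exceeds the degree of $B$ in the first variable.
\end{proof}

\begin{lm}\label{faces}
On $Z_r$ we have $d_0s=U$. If $r\geq1$, then $d_{i+1}s=sd_i$ for $0\leq i\leq r$. If $r=0$, the image of $d_1s$ lies in $\sigma(Z_{-1})$.
\end{lm}

\begin{proof}
At $w^+$, the automorphism $\rho_t$ sends $z$ to $zt$. Thus $\kappa\rho_t=\nabla$, which gives $d_0s=U$. For $1\leq i\leq r$, the maps $d_{i+1}s$ and $sd_i$ are induced by the same functor and the same map on coefficients. For $r=0$ we have $d_1s=(\Phi,B(\kappa,\iota))_*$. This factors through $\sigma$, because $\kappa$ kills $z$.

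It remains to prove $d_1s=sd_0$ for $r\geq1$. We have
$$sd_0=(\Psi_0,B(\rho_{g_1}\kappa,\iota))_*,\qquad d_1s=(\Psi_1,B(\kappa,\iota))_*,$$
where $\Psi_0$ and $\Psi_1$ send $(w,a;g_1,\ldots,g_r)$ respectively to
$$(w^+,a^+;t,g_2,\ldots,g_r)\quad\text{and}\quad(w^+,a^+;tg_1,g_2,\ldots,g_r).$$
Let $u_1$ be the automorphism of $G*\langle t\rangle$ fixing $G$ with $u_1(t)=tg_1$. Let $v_1$ be the automorphism of $K*\langle t\rangle$ fixing $K$ with $v_1(t)=t\,w(g_1)^{-1}$. Then $v_1w^+u_1=w^+$ and $v_1a^+=a^+$. If $w$ is an identity, then $v_1=u_1^{-1}$, so the pair lies in $\Sc$.

For a morphism $(u,v)$ of $\D_r$ we have $u(g_1)=g_1'$ and $vw'(g_1')=w(g_1)$. It follows that
$$(u*1)u_1=u_1'(u*1),\qquad v_1(v*1)=(v*1)v_1'.$$
So $(u_1,v_1)$ is a natural transformation $\Psi_0\to\Psi_1$. Finally $u_1\iota=\iota$, and $\rho_{g_1}\kappa(v_1*1)=\kappa$. Indeed, both sides of the last equation fix $K$ and kill $z$, and the left side sends $t$ to $\rho_{g_1}(z\,w(g_1)^{-1})=z$. Hence
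$$\tau B(v_1,u_1)\circ B(\rho_{g_1}\kappa,\iota)=B(\kappa,\iota),$$
and \eqref{homotopy} gives $sd_0=d_1s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The map $\varepsilon$ in \eqref{Z} is split by $\sigma$. Let $Z'$ be the complex $\cdots\to Z_2\to Z_1\to\ker\varepsilon$. The chain endomorphism $ds+sd$ of $Z'$ is null-homotopic. By Lemma \ref{faces} it equals $U$ in positive degrees. In degree $0$, under $\ker\varepsilon\simeq Z_0/\sigma(Z_{-1})$, it is the map induced by $U$. By Lemma \ref{unipotent} it is an automorphism of $Z'$. So $Z'$ is acyclic and \eqref{Z} is exact.
\end{proof}

\section{The comparison theorem}

Call a complex $M$ of functors on $\FF$ \emph{good} if $H_*(\Sc_A;M)\to H_*(\FF_A;M)$ is an isomorphism for every $A$. Bar complexes are exact in the coefficients, so the following properties hold.
\begin{itemize}
\item Goodness is invariant under quasi-isomorphisms and direct sums.
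\item If two terms of a short exact sequence of complexes are good, so is the third.
\item A complex is good if all its terms are good, or if all its homology functors are good.
\end{itemize}

\begin{prop}\label{tensors-good}
The bifunctors $T_{l,q}$ are good.
\end{prop}

\begin{proof}
For $l=0$ this follows from Theorem \ref{D1}, Lemma \ref{HH}(1) and \eqref{shapiro}. We proceed by induction on $l$, and then on $q$. Assume that $T_{l,p}$ is good for all $p$, and that $T_{l+1,p}$ is good for $p<q$. By Proposition \ref{key}, applied to both categories, $LT_{l,q}$ is good.

There is an exact sequence, natural on $\FF$,
$$0\to\Z z^*\to\abe^\vee(K*\langle z\rangle)\to\abe^\vee(K)\to0,$$
where $z^*$ kills $K$ and sends $z$ to $1$. An element $g\in G$ acts by $\lambda\mapsto\lambda+\lambda(w(g))z^*$, hence trivially on both ends. The tensor product filtration on $\abe^\vee(K*\langle z\rangle)^{\otimes q}$ therefore gives subcomplexes
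$$LT_{l,q}=M^0\supset M^1\supset\cdots\supset M^{q+1}=0$$
such that $M^k/M^{k+1}$ is a sum of $\binom qk$ copies of
$$w\mapsto T_{l,q-k}(K,G)\otimes C_*(G;\Z).$$
As $G$ is free, this last complex has homology $T_{l,q-k}$ in degree $0$, $T_{l+1,q-k}$ in degree $1$, and zero in other degrees. By induction $M^1$ is good, hence so is $M^0/M^1$. The only homology functors of $M^0/M^1$ are $T_{l,q}$ and $T_{l+1,q}$. The first is good, so the second is good.
\end{proof}

We pass to all polynomial bifunctors by a classical d\'evissage.

\begin{lm}\label{devissage}
Let $d\geq1$, and let $Y$ be a functor of degree $\leq d$ from $\gr$ (resp.\ $\gr^{op}$) to an abelian category. Put $N=\cre_dY(\Z,\ldots,\Z)$ and $D=N\otimes\abe^{\otimes d}$ (resp.\ $D=N\otimes(\abe^\vee)^{\otimes d}$). Then $Y$ is joined to a complex whose terms are finite sums of copies of $D$ by a zigzag of maps whose cones have homology functors of degree $<d$.
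\end{lm}

\begin{proof}
We have $D(G)=\cre_dY(G,\ldots,G)$, so $\Sy_d$ acts on $D$. It permutes simply transitively the summands of
$$\cre_dD(G_1,\ldots,G_d)=\bigoplus_{\omega\in\Sy_d}\cre_dY(G_{\omega(1)},\ldots,G_{\omega(d)}).$$
Consequently the augmentation $C_*(\Sy_d;D)\to D_{\Sy_d}$ and the norm $D_{\Sy_d}\to D^{\Sy_d}$ become quasi-isomorphisms after applying the exact functor $\cre_d$.

The fold map $G^{*d}\to G$ induces $D_{\Sy_d}\to Y$ in the covariant case, and $Y\to D^{\Sy_d}$ in the contravariant case. On $d$-th cross-effects its component at $\omega=1$ is the identity. So this map also becomes an isomorphism after applying $\cre_d$.
\end{proof}

\begin{thm}\label{comparison}
Let $B$ be a polynomial bifunctor and $X$ a complex of functors $\gr\to\Ab$. Then $\beta^*X\otimes^{\mathbf L}_{\Sc}B\to\beta^*X\otimes^{\mathbf L}_{\FF}B$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
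Resolve $X$ by sums of functors $\Z[\gr(A,-)]$. By \eqref{shapiro}, it suffices to show that $B$ is good.

First, $N\otimes T_{l,q}$ is good for every abelian group $N$, by Proposition \ref{tensors-good} and a free resolution of $N$.

Next, $(\abe^\vee)^{\otimes q}\boxtimes Y$ is good for every polynomial $Y:\gr\to\Ab$. This follows by induction on the degree of $Y$, on tensoring the zigzag of Lemma \ref{devissage} with $(\abe^\vee)^{\otimes q}$.

Finally, view $B$ as a polynomial functor from $\gr^{op}$ to the abelian category of polynomial functors $\gr\to\Ab$, and use induction on its degree. The previous step covers degree $0$, and shows that the functor $D$ of Lemma \ref{devissage} is good. That lemma then gives the inductive step.
\end{proof}

\section{The Hodge decomposition}

\begin{thm}\label{hodge}
For a polynomial bifunctor $B$ there are natural isomorphisms
\begin{align*}
H_*(\G;B)&\simeq\bigoplus_{j\geq0}HH_{*-j}(\gr;B\otimes\LL^j),\\
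H_*^{st}(B)&\simeq\bigoplus_{j\geq0}HH_{*-j}\big(\gr;B\otimes\LL^j\otimes C_*(\Sy_\infty)\big).
\end{align*}
If $B$ takes values in $\Q$-vector spaces, both are isomorphic to $\bigoplus_jHH_{*-j}(\gr;B\otimes\Lambda^j\abe)$.
\end{thm}

\begin{proof}
Theorem \ref{D2}, Theorem \ref{comparison} and Lemma \ref{HH}(2) identify $C_*(\G;B)$ with the derived coend of $B\otimes\LL$. This gives the first formula. By Theorem \ref{stable}, $H^{st}_*(B)$ is the homology of $C_*(\G;B)\otimes C_*(\Sy_\infty)$, which gives the second. After tensoring with $\Q$, the maps $\LL^j\to\Lambda^j\abe$ and $C_*(\Sy_\infty)\to\Z$ are quasi-isomorphisms.
\end{proof}

\begin{rem}
Theorems \ref{comparison} and \ref{hodge} extend to filtered colimits of polynomial bifunctors, since all the terms commute with such colimits.
\end{rem}

\begin{cor}\label{rank}
The graded group $H_*(\G;T_{l,q})$ is concentrated in degree $q-l$, where it is free abelian of rank $|\Part(q,l)|$.
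\end{cor}

\begin{proof}
The truncated bar complex resolves $\abe$ by the functors $\Z[\gr(F_r,-)]$, $r\geq1$. Its $m$-th tensor power $Q$ resolves $\abe^{\otimes m}$ by finite sums of functors of the same form. The complex $(\abe^\vee)^{\otimes q}\otimes_\gr Q$ consists of finitely generated free abelian groups, and its dual is $\Hom(Q,\abe^{\otimes q})$. By Theorem \ref{Vespa}, $\Tor^\gr_*((\abe^\vee)^{\otimes q},\abe^{\otimes m})$ is therefore concentrated in degree $q-m$. There it has a basis indexed by $\Surj(\mathbf q,\mathbf m)$, which $\Sy_m$ permutes freely up to signs. In particular it is a free $\Z[\Sy_m]$-module.

Now $HH_*(\gr;T_{l,q}\otimes\LL^j)=\Tor_*^\gr((\abe^\vee)^{\otimes q},\abe^{\otimes l}\otimes\LL^j)$ is the abutment of a spectral sequence with
$$E^2_{a,b}=H_a\big(\Sy_j;\Tor^\gr_b((\abe^\vee)^{\otimes q},\abe^{\otimes(l+j)})\otimes\Z_{sgn}\big).$$
So it is concentrated in degree $q-l-j$, and is free of rank $|\Surj(\mathbf q,\{1,\ldots,l+j\})/\Sy_j|$. This is the number of elements of $\Part(q,l)$ with $j$ unlabelled blocks. We conclude by Theorem \ref{hodge}.
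\end{proof}

\part{The wheeled PROP of stable cohomology}

\section{The PROP $\E_\Z$ and the classes $h_P$}\label{sec-classes}

We follow the conventions of \cite{KV} for PROPs and wheeled PROPs \cite{MMS}. For fixed $n$, the groups
$$\Hst_{\kk,n}(q,l)=H^*(\Aut(F_n);B_{l,q})$$
form a wheeled PROP. Its two compositions combine the cup product with the tensor product and the composition of linear maps, and its contractions are partial traces. The PROP $\Hst_\kk$ is the limit of the $\Hst_{\kk,n}$. The contraction of the identity in $\Hst_{\kk,n}(1,1)$ equals $n$, so we treat contractions rank by rank.

Let $x_1,\ldots,x_n$ be the basis of $F_n$ and $e_1,\ldots,e_n$ the corresponding basis of $\Z^n$. Let $\theta_2:F_n\to(\Z^n)^{\otimes2}$ be the quadratic part of the Magnus expansion $x_i\mapsto1+e_i$. Kawazumi's class $h_1\in\Hst_{\Z,n}(2,1)$ is represented by the $1$-cocycle $\tau_1$ with
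\begin{equation}\label{cocycle}
\tau_1(f)(f_*e_i)=\theta_2(f(x_i)),\qquad f\in\Aut(F_n).
\end{equation}
Up to sign it is the class of the extension
\begin{equation}\label{passi}
0\to(\Z^n)^{\otimes2}\to I/I^3\to\Z^n\to0,
\end{equation}
where $I$ is the augmentation ideal of $\Z[F_n]$. It is antisymmetric and satisfies $h_1\circ(h_1\otimes1)=-h_1\circ(1\otimes h_1)$; see \cite[Section 4]{Kaw} and \cite[Section 7]{KV}.

\begin{defn}\label{def-E}
Consider the graded wheeled PROP over $\Z$ generated by an antisymmetric operation $\mu$ of biarity $(2,1)$ and degree $1$, with the relation $\mu\circ(\mu\otimes1)=-\mu\circ(1\otimes\mu)$. We denote by $\E_\Z$ its subPROP spanned by the graphs which contain no loop without vertices.
\end{defn}

The relations do not change the number of loops without vertices. So, for each $n$, giving such a loop the value $n$ makes $\E_\Z$ a wheeled PROP. For this structure, $\mu\mapsto h_1$ defines a morphism of wheeled PROPs $\varphi_n:\E_\Z\to\Hst_{\Z,n}$. By \cite[Section 10]{KV}, $\E_\Z\otimes\Q$ is the PROP $\E$.

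Put $\mu_0=1$, $\mu_{p+1}=\mu\circ(\mu_p\otimes1)$, and $\overline{\mu_p}=\xi^1_1(\mu_p)$ for $p\geq1$, where $\xi^1_1$ is the contraction. These have degree $p$ and biarities $(p+1,1)$ and $(p,0)$. Their images are Kawazumi's classes $h_p$ and $\overline{h_p}$.

For $P\in\Part(q,l)$, form the horizontal composite of the $\mu_{|b|-1}$ over the labelled blocks $b$, ordered by their labels, and of the $\overline{\mu_{|b|}}$ over the unlabelled blocks, ordered by their minima. Number the inputs of the factor attached to $b$ by the elements of $b$, in increasing order. This defines $\mu_P\in\E_\Z(q,l)$, of degree $q-l$. We put $h_P=\varphi_n(\mu_P)$.

\begin{lm}\label{span}
The $\mu_P$ span $\E_\Z(q,l)$. The $\varphi_n$ induce a morphism of PROPs $\varphi:\E_\Z\to\Hst_\Z$.
\end{lm}

\begin{proof}
In a graph built from $\mu$, every vertex has one output. A connected component is thus either a rooted tree, or is obtained from one by joining the root to a leaf. By the two relations, all binary trees with a given set of leaves agree up to sign. This proves the first assertion.

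By \eqref{cocycle}, the cocycle $\tau_1$ of rank $n+1$ restricts on $\Aut(F_n)$ to the cocycle of rank $n$, extended by zero on $e_{n+1}$. The same then holds for the composites and traces defining $h_p$ and $\overline{h_p}$ for $p\geq1$. These classes and $h_0=1$ are therefore compatible with stabilization, and so are the $h_P$.
\end{proof}

\section{Evaluation on abelian cycles}

We now show that the $h_P$ span a direct summand of the integral cohomology.

\begin{prop}\label{split}
For $n\geq2q$, the map $\Z[\Part(q,l)]\to\Hst_{\Z,n}(q,l)$ sending $P$ to $h_P$ is split injective.
\end{prop}

\begin{proof}
Fix $P\in\Part(q,l)$, with labelled blocks $b_1,\ldots,b_l$. For a labelled block put $\hat b=b$. For an unlabelled block, let $\hat b$ be the ordered set obtained from $b$ by adding a new smallest element. Let $m(b)$ be the smallest element of $\hat b$. As $n\geq2q$, we can assign to the new elements distinct generators among $x_{q+1},\ldots,x_n$.

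For $r\in\hat b\setminus\{m(b)\}$, let $c_r$ be the automorphism with $c_r(x_i)=x_r^{-1}x_ix_r$ for $i\in\hat b$, $i<r$, which fixes the other generators. If $r'<r$ lie in the same block, then $c_{r'}$ preserves the subgroup $\langle x_i:i\in\hat b,\ i<r\rangle$ and fixes all other generators. Hence it commutes with $c_r$. Automorphisms from different blocks commute as well. We obtain a homomorphism $\Z^{q-l}\to\Aut(F_n)$ whose image acts trivially on $\Z^n$. Let $\alpha_r\in H^1(\Z^{q-l};\Z)$ be the basis dual to the $c_r$.

Define a linear form $\lambda_P$ on the classes of degree $q-l$ as follows. Restrict to $\Z^{q-l}$, evaluate on the fundamental class, apply the resulting linear map to $e_{m(b_1)}\otimes\cdots\otimes e_{m(b_l)}$, and take the coefficient of $e_1\otimes\cdots\otimes e_q$.

Write the restriction of $h_1$ as $v\mapsto\sum_aA_av\otimes e_a$, where $A_a$ is a matrix with entries in $H^1(\Z^{q-l};\Z)$. The restrictions of $h_p$ and $\overline{h_p}$ are then
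\begin{align*}
h_p(v)&=\pm\sum A_{a_1}\cdots A_{a_p}v\otimes e_{a_1}\otimes\cdots\otimes e_{a_p},\\
\overline{h_p}&=\pm\sum\operatorname{tr}(A_{a_1}\cdots A_{a_p})\,e_{a_1}\otimes\cdots\otimes e_{a_p}.
\end{align*}
By \eqref{cocycle}, $\tau_1(c_r)$ sends $e_i$ to $e_i\otimes e_r-e_r\otimes e_i$ if $i<r$ lie in the same $\hat b$, and to $0$ otherwise. So, for $a$ in a block $b$,
$$A_ae_i=\begin{cases}\alpha_ae_i&\text{if }i\in\hat b,\ i<a,\\-\sum_{r\in b,\ r>a}\alpha_re_r&\text{if }i=a,\\0&\text{otherwise.}\end{cases}$$
In particular $A_a$ is supported on $\hat b\times\hat b$, where it is lower triangular.

Let $P'\in\Part(q,l)$. Up to sign, $\lambda_P(h_{P'})$ is the value on the fundamental class of a product with one factor for each block of $P'$.
\begin{itemize}
\item A block $\{a_0<\cdots<a_p\}$ with label $j$ contributes the coefficient of $e_{a_0}$ in $A_{a_1}\cdots A_{a_p}e_{m(b_j)}$. This vanishes unless the block lies in $b_j$. If the block equals $b_j$, it is $\alpha_{a_1}\cdots\alpha_{a_p}$.
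\item An unlabelled block $\{a_1<\cdots<a_p\}$ contributes $\operatorname{tr}(A_{a_1}\cdots A_{a_p})$. This vanishes unless the block lies in a block of $P$. If it equals an unlabelled block $b$ of $P$, only the diagonal entry at $m(b)$ is non-zero, and the trace is $\alpha_{a_1}\cdots\alpha_{a_p}$.
\end{itemize}
Hence $\lambda_P(h_P)=\pm1$. If $P'\neq P$ and $\lambda_P(h_{P'})\neq0$, then $P'$ has more blocks than $P$. The matrix $(\lambda_P(h_{P'}))$ is thus triangular with diagonal entries $\pm1$, so it is invertible over $\Z$.
\end{proof}

\section{The isomorphism of PROPs}

Let $R=H^*(\Sy_\infty;\kk)=H^*(\Aut_\infty;\kk)$. As $R$ is graded commutative, $R\otimes\E_\Z$ is a graded PROP.

\begin{thm}\label{main}
The $\mu_P$ form a basis of $\E_\Z(q,l)$. For each $n$, the formula $c\otimes x\mapsto c\cup\varphi_n(x)$ defines a morphism of wheeled PROPs $R\otimes\E_\Z\to\Hst_{\kk,n}$. It is bijective in biarity $(q,l)$ and degree $i$ when $n\geq2i+l+q+3$. In the limit it gives an isomorphism of PROPs $R\otimes\E_\Z\simeq\Hst_\kk$.
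\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{span} and Proposition \ref{split}. The second holds because the compositions and contractions of $\Hst_{\kk,n}$ are $R$-linear in the graded sense.

Put $d=q-l$ and $V=H_d(\G;T_{l,q})$. The two inclusions of $\Aut(F_n)$ and the Alexander--Whitney map give a map of complexes of free abelian groups
$$C_*(\Aut(F_n);T_{l,q}(F_n,F_n))\to C_*(\Aut_\infty)\otimes C_*(\G;T_{l,q}).$$
By Theorem \ref{stable} it is an isomorphism on $H_i$ for $n\geq2i+l+q+3$. By universal coefficients, it is an isomorphism on $H^i(\Hom(-,\kk))$ in the same range. By Corollary \ref{rank}, $C_*(\G;T_{l,q})$ is homotopy equivalent to $\Sigma^dV$, where $V$ is free of rank $|\Part(q,l)|$. In this range we therefore have an isomorphism
$$R^{i-d}\otimes\Hom(V,\Z)\xrightarrow{\ \simeq\ }H^i(\Aut(F_n);B_{l,q}).$$
By construction it sends $c\otimes\nu$ to the cup product of the restrictions of $c$ and $\nu$.

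Take $\kk=\Z$, $i=d$ and $n$ large. We find that restriction identifies $\Hom(V,\Z)$ with the part of degree $d$ of $\Hst_\Z(q,l)$. By Proposition \ref{split}, the $h_P$ are a basis of a direct summand of this group. The summand has full rank, so the $h_P$ are a basis of $\Hom(V,\Z)$. Substituting this basis in the displayed isomorphism proves the theorem.
\end{proof}

\begin{cor}
The morphism $\varphi:\kk\otimes\E_\Z\to\Hst_\kk$ is split injective for every $\kk$. It is an isomorphism if and only if $\kk$ is a $\Q$-algebra.
\end{cor}

\begin{proof}
The projection $R\to R^0=\kk$ gives a retraction, and $\varphi$ is surjective if and only if $R^{>0}=0$. The groups $H_i(\Sy_\infty;\Z)$ are finite for $i>0$, and every prime divides the order of one of them \cite{Nak}. By universal coefficients, $R^{>0}=0$ if and only if every prime is invertible in $\kk$.
\end{proof}

\section{Outer automorphism groups}\label{sec-out}

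In this section $\kk$ is a field, tensor products are over $\kk$, and $\Gamma=\Out(F_n)$. We say that an assertion holds \emph{stably} if, for every $N$, it holds in degrees $\leq N$ for all large $n$. The map $H^*(\Gamma;\kk)\to H^*(\Aut(F_n);\kk)$ is stably an isomorphism \cite{HV}. So we may stably identify $H^*(\Gamma;\kk)$ with $R$.

\subsection{The chains of the universal graph}
The space $F_n\backslash E\Aut(F_n)$ is a $K(F_n,1)$ with a free action of $\Gamma$. Let $C$ be its chain complex over $\kk$, with augmentation $\varepsilon:C\to\kk$. The kernel $\widetilde C$ of $\varepsilon$ is quasi-isomorphic to $\Sigma\kk^n$. Hence
\begin{equation}\label{shift}
\Ext^*_\Gamma(\widetilde C^{\otimes l},\widetilde C^{\otimes q})\simeq H^{*+q-l}(\Gamma;B_{l,q}).
\end{equation}
In the derived category of $\kk[\Gamma]$-modules, $C$ is a cocommutative coalgebra. It is dualizable, being an extension of $\kk$ by $\Sigma\kk^n$. For a finite set $b$, let $\Delta^b:C\to C^{\otimes b}$ be the iterated diagonal. Let $\gamma^b:\kk\to C^{\otimes b}$ be the partial trace of $\Delta^{\{*\}\sqcup b}$. Applying $\varepsilon$ to the factor indexed by $x\in b$ turns these maps into $\Delta^{b\setminus x}$ and $\gamma^{b\setminus x}$. Moreover
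$$\Delta^\emptyset=\varepsilon,\qquad\gamma^\emptyset=1-n.$$

For finite sets $S$ and $T$, let $\Part(S,T)$ be the set of labelled partitions of $S$ with set of labels $T$. Define $\Part^+(S,T)$ in the same way, but allowing labelled blocks to be empty. For $P\in\Part^+(S,T)$, let $\delta_P:C^{\otimes T}\to C^{\otimes S}$ be the tensor product of the $\Delta^b$ over the labelled blocks and of the $\gamma^b$ over the unlabelled ones.

\begin{lm}\label{unreduced}
Stably, $\Ext_\Gamma^*(C^{\otimes T},C^{\otimes S})$ is the free $R$-module on the $\delta_P$, $P\in\Part^+(S,T)$.
\end{lm}

\begin{proof}
Suppose first that $T=\{0\}\sqcup T'$. Shapiro's lemma gives
\begin{equation}\label{restrict}
\Ext^*_\Gamma(C^{\otimes T},C^{\otimes S})\simeq\Ext^*_{\Aut(F_n)}(C^{\otimes T'},C^{\otimes S}).
\end{equation}
The isomorphism is restriction, followed by precomposition with the map $y:\kk\simeq C_*(E\Aut(F_n))\to C$ in the factor $0$. Over $\Aut(F_n)$, the two projections of $F_n\backslash(E\Aut(F_n)\times EF_n)$ identify the coalgebra $C$ with the bar complex of $F_n$, and $y$ with the base point. In particular $\Delta^by=y^{\otimes b}$, and $y$ splits $C$ as $\kk\oplus\widetilde C$.

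The reduced diagonal $\widetilde C\to\widetilde C^{\otimes2}$ is represented by the cocycle $[g|g']\mapsto\bar g\otimes\bar g'$. The map $[g]\mapsto g-1\in I/I^3$ sends the boundary of $[g|g']$ to $-(g-1)(g'-1)$. By \eqref{passi}, the reduced diagonal is therefore $\pm h_1$. For $b\neq\emptyset$, the projection of $\Delta^b$ to $\widetilde C^{\otimes b}$ thus vanishes on $\kk$ and equals $\pm h_{|b|-1}$ on $\widetilde C$. Taking traces, the projection of $\gamma^b$ to $\widetilde C^{\otimes b}$ is $\pm\overline{h_{|b|}}$.

The right side of \eqref{restrict} is the sum of the groups $\Ext^*_{\Aut(F_n)}(\widetilde C^{\otimes T''},\widetilde C^{\otimes S'})$ for $T''\subset T'$ and $S'\subset S$. By Theorem \ref{main}, it is stably free on the classes $h_{P'}$, $P'\in\Part(S',T'')$, which lie in degree $0$. The triples $(S',T'',P')$ correspond bijectively to the elements $P\in\Part^+(S,T)$: one removes from $P$ the block $b_0$ labelled $0$ and the empty blocks. The components of $\delta_P$ vanish unless $S'\subset S\setminus b_0$. By the previous paragraph, its only component with $S'=S\setminus b_0$ is $\pm h_{P'}$. So the $\delta_P$ form a basis, by triangularity.

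Now let $T=\emptyset$, and put $[r]=\{0,\ldots,r\}$. The complexes $C^{\otimes[r]}$, with faces given by $\varepsilon$, form a resolution of $\kk$, since $\varepsilon$ has a $\kk$-linear section. We obtain a spectral sequence
$$E_1^{r,*}=\Ext^*_\Gamma(C^{\otimes[r]},C^{\otimes S})\Rightarrow\Ext_\Gamma^{r+*}(\kk,C^{\otimes S}).$$
Its terms vanish for $*<-|S|$, so each total degree involves only finitely many $r$. By the first case, $E_1$ is stably $R\otimes\kk[\Part^+(S,[\bullet])]$, where the cofaces insert an empty labelled block.

Fixing the unlabelled blocks splits $\kk[\Part^+(S,[\bullet])]$ into cosimplicial modules $\kk[[\bullet]]^{\otimes S''}$, where $S''$ is the union of the labelled blocks. The normalization of $\kk[[\bullet]]$ is $\kk\xrightarrow{\simeq}\kk$. By the Eilenberg--Zilber theorem, the summands with $S''\neq\emptyset$ are acyclic. The other summands are constant, and are indexed by $\Part^+(S,\emptyset)$. So $E_2$ is stably concentrated in the column $r=0$, where it is free on the images of the corresponding $\delta_P$.
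\end{proof}

\subsection{A complex of labelled partitions}
Define a cochain complex $D=D(q,l)$ by
$$D^i=\bigoplus_{S\subset\mathbf q,\ |S|=q-i}\kk[\Part(S,\mathbf l)].$$
Its differential is $\sum_{x\in S}\pm\partial_x$, with the usual signs of a cube. Here $\partial_x$ removes $x$ from its block, with two conventions when this block is $\{x\}$. If the block is labelled, the result is $0$. If it is unlabelled, the block is deleted and the result is multiplied by $1-n$. Note that $D^i=0$ unless $0\leq i\leq q-l$.

\begin{thm}\label{out}
Put $d=q-l$ and $V^i=H^i(D)$. Stably, $H^*(\Gamma;B_{l,q})$ is the free $R$-module on $\bigoplus_iV^i$, with $V^i$ in degree $d+i$. Moreover:
\begin{enumerate}
\item $\sum_i(-1)^i\dim V^i$ is the number of elements of $\Part(q,l)$ with no unlabelled block of size one;
\item if $n-1\neq0$ in $\kk$, then $V^i=0$ for $i>0$;
\item if $n-1=0$ in $\kk$, then $V^i\simeq\bigoplus_{j\geq0}H_{d-i-j}(\Sy_j;\kk_{sgn})$ for $i>0$.
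\end{enumerate}
\end{thm}

\begin{proof}
In the bases of Lemma \ref{unreduced}, precomposition with $\varepsilon$ in one factor inserts an empty labelled block, and so is injective. Apply the exact sequence $0\to\widetilde C\to C\to\kk\to0$ to each factor of the source in turn. It follows that $\Ext^*_\Gamma(\widetilde C^{\otimes l},C^{\otimes S})$ is stably free on the $\delta_P$ with $P\in\Part(S,\mathbf l)$.

The complex $\widetilde C^{\otimes q}$ is quasi-isomorphic to the total complex of $(C\xrightarrow{\varepsilon}\kk)^{\otimes q}$. This gives a spectral sequence of $H^*(\Gamma;\kk)$-modules with $q+1$ columns, converging to \eqref{shift}. By the formulas for $\varepsilon$ applied to $\Delta^b$ and $\gamma^b$, stably $E_1=D\otimes R$, and so $E_2=H^*(D)\otimes R$. This page is generated over $R$ by its lowest row, on which the higher differentials vanish for degree reasons. The spectral sequence therefore stably degenerates. As $E_2$ is free over $R$, the first assertion follows.

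Assertion (1) follows by inclusion--exclusion from the dimensions of the $D^i$.

For (2), filter $D$ by the number of elements which do not form an unlabelled block of size one. The associated graded complex is a sum of complexes $(\kk\xrightarrow{1-n}\kk)^{\otimes(\mathbf q\setminus S')}$, indexed by the subsets $S'\subset\mathbf q$ and the elements of $\Part(S',\mathbf l)$ without such blocks. These are acyclic unless $S'=\mathbf q$, in which case they lie in degree $0$.

For (3), let $m\geq0$ and $J\subset\mathbf m$. Let $M_J=(\kk[J]\to\kk)^{\otimes q}$ be the tensor power of the augmentation, with $\kk[J]$ in degree $0$. It has a basis formed by the maps $S\to J$, for $S\subset\mathbf q$. Let $N_m$ be the quotient of $M_{\mathbf m}$ by the span of the maps which are not surjective. Since $1-n=0$, we have
$$D=\bigoplus_{j\geq0}(N_{l+j})_{\Sy_j},$$
where $\Sy_j$ permutes the last $j$ labels. This action on surjections is free, so the coinvariants are also the derived coinvariants.

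Sorting maps by their image gives an equivariant exact sequence of complexes
$$0\to M_\emptyset\to\bigoplus_{|J|=1}M_J\to\cdots\to M_{\mathbf m}\to N_m\to0,$$
in which $M_J$ is twisted by the orientation line of $\mathbf m\setminus J$. For $J\neq\emptyset$ the cohomology of $M_J$ lies in degree $0$, whereas $M_\emptyset$ is $\kk$ in degree $q$. Thus, in the derived category of $\kk[\Sy_m]$-modules, $N_m$ maps to $\kk_{sgn}$ placed in cohomological degree $q-m$, and the fibre has cohomology only in degrees $\leq0$. Derived coinvariants preserve this last property. For $i>0$ we obtain
$$H^i\big((N_{l+j})_{\Sy_j}\big)\simeq H_{q-l-j-i}(\Sy_j;\kk_{sgn}).$$
Summing over $j$ proves (3).
\end{proof}

\end{document}
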